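\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Sharp interface limit with optimal rate for the\\
mass conserving Allen--Cahn equation with white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
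\maketitle

\begin{abstract}
\noindent
Funaki and Yokoyama derived a stochastically perturbed volume preserving mean curvature flow from the mass conserving Allen--Cahn equation. They needed an extremely slowly mollified noise, and hypotheses on the limit flow which they verified for convex plane curves. We remove all these assumptions. In every dimension the limit flow has a unique maximal smooth solution. The sharp interface limit holds during its whole lifetime, for the white noise itself and for every uniform approximation of the Brownian path. We determine the exact order of the $L^1$ error for every continuous driving path; for white noise it is $\sqrt{\e|\log\e|}$. After the first singular time the limit can depend on the approximation of the path. For Brownian paths, however, convergence almost surely persists through the extinction of a droplet. The proofs use the comparison principle with a frozen nonlocal term, which is then controlled through the conservation law.
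\end{abstract}

\section{Introduction and main results}

We begin with the equation and what is known about it. We then write the limit dynamics in a form which makes sense for every continuous path, and state the results. They rest on the observation that the equation smooths its own noise: the bulk phases store the added mass and pass it to the interface in a time of order $\e$.

\subsection{The equation and its background}

Let $D\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and write $\av{u}=|D|^{-1}\int_Du\,dx$. For $0<\e\le1$ we study
\begin{equation}\label{eq:AC}
\left\{
\begin{aligned}
&\partial_tu^\e=\De u^\e+\e^{-2}\bigl(f(u^\e)-\av{f(u^\e)}\bigr)+\dot W^\e(t)&&\text{in }D,\\
&\partial_\nu u^\e=0&&\text{on }\partial D,\\
&u^\e(0,\cdot)=g^\e\in C(\overline D).
\end{aligned}\right.
\end{equation}
Here $W^\e$ is a \emph{path}, by which we mean a continuous real function vanishing at $0$. The equation is read as an equation for $u^\e-W^\e$. The main example is the white noise case $W^\e=\alpha w$, where $\alpha>0$ and $w$ is a standard Brownian motion. As in \cite{FY}, the function $f\in C^\infty(\R)$ has exactly three zeros, the outer ones being $\pm1$, and
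\[
k_\pm:=-f'(\pm1)>0,\qquad \int_{-1}^1f(u)\,du=0,\qquad \bar c:=\sup_\R f'<\infty .
\]
Let $m$ be the standing wave, so that $m''+f(m)=0$, $m(\pm\infty)=\pm1$, $m(0)=0$ and $m'>0$. Put $c_0=2/\int_\R(m')^2$. Integration over $D$ gives the conservation law
\begin{equation}\label{eq:mass}
\av{u^\e(t)}=\av{g^\e}+W^\e(t).
\end{equation}

Funaki and Yokoyama \cite[Theorem 1.1]{FY} proved that, for smooth $W^\e\to\alpha w$, the solution separates into the phases $\pm1$ along a hypersurface $\ga_t$ with inward normal velocity
\begin{equation}\label{eq:flow}
V=\kappa-\frac1{|\ga_t|}\int_{\ga_t}\kappa+\frac{\alpha|D|}{2|\ga_t|}\circ\dot w(t),
\end{equation}
where $\kappa$ is the sum of the principal curvatures. Their proof is a high order asymptotic expansion. It requires many derivatives of $W^\e$ to be bounded by a small power of $\log\log|\log\e|$ (their Assumption 1.1). The solvability of \eqref{eq:flow}, a Wong--Zakai theorem for it, and bounds on the approximating flows (Assumptions 1.2 and 3.1) are further hypotheses, checked for convex plane curves. The conclusion holds for specially constructed initial data and up to an auxiliary random time. To our knowledge this is still the best result on \eqref{eq:AC} with noise of this size.

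Without noise, \eqref{eq:AC} goes back to Rubinstein and Sternberg \cite{RS}. Its limit was justified in \cite{CHL,O08} for smooth flows and prepared data, and in \cite{LSi} globally in time under an energy convergence hypothesis. For a variant with a different Lagrange multiplier, \cite{KL} gives the rate $O(\e)$. For the Allen--Cahn equation without the nonlocal term, where the noise carries a factor $\e^{-1}$, we refer to \cite{F99,We,AAKM}, to the global result \cite{LS}, and to \cite{XZ} for space dependent noise. In these five papers the noise is smoothed in time.

\subsection{Limit dynamics and conservation law}

Let $\cH$ be the set of smooth compact embedded hypersurfaces $\ga$, not necessarily connected, which bound a nonempty open set with closure in $D$. We say $\ga^k\to\ga$ in $\cH$ if $\ga^k$ is the normal graph over $\ga$ of a function tending to $0$ in $C^\infty$. Let $d_\ga$ be the signed distance to $\ga$, negative inside, and let $\chi_\ga=\operatorname{sgn}d_\ga$. For a family $\ga_t=\partial D_t$ we write $d(t,x)=d_{\ga_t}(x)$, and $\pi_t$ is the nearest point projection onto $\ga_t$.

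\begin{defn}\label{def:flow}
Let $\La$ be a continuous function on an interval. A continuous curve $t\mapsto\ga_t\in\cH$ is a \emph{$\La$-flow} if, near $\bigcup_t\{t\}\times\ga_t$, the function $d+\La$ is $C^1$ in $t$ and
\begin{equation}\label{eq:Lflow}
\partial_t\bigl(d(t,x)+\La(t)\bigr)=\kappa(t,\pi_t(x)).
\end{equation}
It is a \emph{solution driven by the path $W$} if it is a $\La$-flow for some path $\La$ and
\begin{equation}\label{eq:vol}
|D_t|=|D_0|-\tfrac12|D|\,W(t),\quad\text{that is,}\quad\av{\chi_{\ga_t}}=\av{\chi_{\ga_0}}+W(t).
\end{equation}
\end{defn}

Equation \eqref{eq:Lflow} expresses $V=\kappa-\dot\La$. Absorbing a rough forcing into the distance function in this way is due to Dirr, Luckhaus and Novaga \cite{DLN}; see also \cite{We}. Kim and Kwon \cite{KK} used the primitive $\La$ of the Lagrange multiplier for the deterministic flow.

\subsection{Formulation of main results}

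For $\ga\in\cH$ and $\rho>0$, let $\cN_\e(\ga,\rho)$ be the set of $g\in C(\overline D)$ with
\[
m\Bigl(\frac{d_\ga-\rho}\e\Bigr)-\rho\le g\le m\Bigl(\frac{d_\ga+\rho}\e\Bigr)+\rho .
\]
One has $g^\e\in\cN_\e(\ga_0,\rho_\e)$ for some $\rho_\e\to0$ exactly when
\begin{equation}\label{eq:g}
\limsup_{\e\downarrow0}\|g^\e\|_\infty\le1,\qquad g^\e\to\chi_{\ga_0}\ \text{ locally uniformly in }\overline D\setminus\ga_0 .
\end{equation}
Thus no profile is prescribed in the transition layer. For a function $W$ on $[0,T]$ let $\om_W(h)=\sup_{|t-s|\le h}|W(t)-W(s)|$. The notation $A\asymp B$ means that $A/B$ stays between two positive constants.

\begin{thm}\label{thm:main}
Let $T>0$ and let $(\ga_t)_{0\le t\le T}$ be a solution driven by a path $W$. There are $C,r_0>0$, depending only on $f$, $D$ and this solution, with the following property. Let $W^\e$ be any path, let $g^\e\in\cN_\e(\ga_0,\rho)$ with $\rho\ge\e$, and suppose that
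\[
r_\e:=\rho+\om_W(\e)+\sup_{[0,T]}|W^\e-W|\le r_0 .
\]
Then
\begin{equation}\label{eq:upper}
u^\e(t)\in\cN_\e(\ga_t,Cr_\e),\qquad 0\le t\le T .
\end{equation}
Moreover, the error $\cE_\e=\sup_{t\le T}\|u^\e(t)-\chi_{\ga_t}\|_{L^1(D)}$ satisfies
\begin{equation}\label{eq:two}
C^{-1}\e\le\cE_\e\le Cr_\e,\qquad r_\e\le C(\cE_\e+\rho).
\end{equation}
In particular, if $\rho=O(\e)$, then
\[
\cE_\e\asymp\e+\om_W(\e)+\sup_{[0,T]}|W^\e-W| .
\]
\end{thm}

\begin{thm}\label{thm:flow}
Let $\ga_0\in\cH$.

{\rm(i)} For every path $W$ on $[0,\infty)$ there is a unique maximal solution $(\ga_t)_{0\le t<\si}$ driven by $W$, and $\si=\si(W)>0$.

{\rm(ii)} If $T<\si(W)$ and $W^k\to W$ uniformly on $[0,T]$, then $\si(W^k)>T$ for large $k$, and the solutions converge in $\cH$, uniformly on $[0,T]$.

{\rm(iii)} If $W=\alpha w$, then $\si$ is a stopping time, the solution is adapted, and
\begin{equation}\label{eq:strat}
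\La(t)=\int_0^t\Bigl(\frac1{|\ga_s|}\int_{\ga_s}\kappa\Bigr)ds-\int_0^t\frac{\alpha|D|}{2|\ga_s|}\circ dw(s),\qquad t<\si .
\end{equation}
Conversely, an adapted $\La$-flow satisfying \eqref{eq:strat} is a solution driven by $\alpha w$.
\end{thm}

Equations \eqref{eq:Lflow} and \eqref{eq:strat} together are the Stratonovich formulation of \eqref{eq:flow} used in \cite{FY}. The two theorems, \eqref{eq:mass} and L\'evy's modulus of continuity give at once the unconditional form of the theorem of Funaki and Yokoyama.

\begin{cor}
Let $n\ge2$, $\ga_0\in\cH$, and let $g^\e$ satisfy \eqref{eq:g}. Let $(\ga_t)_{t<\si}$ be the maximal solution of \eqref{eq:flow}. Almost surely, the following holds for all $T\in(0,\si)$.

{\rm(i)} $u^\e(t)\to\chi_{\ga_t}$ in $C([0,T],L^2(D))$ if and only if $W^\e\to\alpha w$ uniformly on $[0,T]$.

{\rm(ii)} If $W^\e=\alpha w$ and $g^\e\in\cN_\e(\ga_0,O(\e))$, then $\cE_\e\asymp\sqrt{\e|\log\e|}$ as $\e\downarrow0$. No other choice of $W^\e$ gives an error of smaller order.
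\end{cor}

We next ask what happens after $\si$. Call $\si<\infty$ an \emph{extinction time} if the components of $\ga_t$ split into two nonempty groups $\ga_t'$ and $\ga_t''$ such that, as $t\uparrow\si$, $\ga_t'$ converges in $\cH$ to some $\ga'_\si$, while $\ga_t''$ shrinks to a point $x_0\in D\setminus\ga_\si'$. In this case we continue $\ga_t$ by the maximal solution which starts from $\ga'_\si$ at time $\si$ and is driven by $W-W(\si)$. It lives until a time $\si_2>\si$.

\begin{thm}\label{thm:beyond}
{\rm(i)} There are $D$, $\ga_0$, initial data satisfying \eqref{eq:g}, a $\frac12$-H\"older path $W$ with extinction time $\si=1$, and two families $W^\e\to W$, uniformly on $[0,2]$, for which $u^\e(2)$ has two different limits in $L^1(D)$.

{\rm(ii)} Let $W=\alpha w$. Almost surely on the event that $\si$ is an extinction time, the following holds. If $\si<T<\si_2$, $W^\e\to W$ uniformly on $[0,T]$ and \eqref{eq:g} is satisfied, then $u^\e(t)\to\chi_{\ga_t}$ in $C([0,T],L^2(D))$, and $u^\e(T)$ satisfies \eqref{eq:g} with $\ga_T$ in place of $\ga_0$.
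\end{thm}

By (i), the time interval cannot be enlarged in a theorem valid for all paths. We do not prove unconditional convergence through other singularities, such as neck pinches or collisions. For those, Theorem \ref{thm:weak} identifies the limit as a weak solution, provided that the limit interface has measure zero.

Section 2 reduces \eqref{eq:AC} to a local equation. Section 3 constructs barriers and estimates the nonlocal term. Theorems \ref{thm:main}, \ref{thm:flow} and \ref{thm:beyond} are proved in Sections 4, 5 and 6.

\section{Reduction to a local equation}

\subsection{Heuristic argument for the rate}

This subsection is motivation only. If $a=\av{f(u^\e)}$ is small, then $u^\e\approx\pm1-a/k_\pm$ in the bulk. The interface moves by its curvature plus an outward velocity $\dot\La^\e\approx c_0a/\e$, so it lags behind $\ga_t$ by about $\La-\La^\e$. By \eqref{eq:mass} and \eqref{eq:vol}, the bulk must make up for the mass corresponding to this lag. Hence $a$ is a positive multiple of the lag, and
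\[
\e\dot\La^\e\approx k\,(\La-\La^\e),\qquad k>0 .
\]
So $\La^\e$ is a moving average of $\La$ over a time of order $\e$, and the lag has size $\om_\La(\e)$. The velocity $\dot\La^\e$ may diverge, but only $\e\dot\La^\e$ will have to be small.

\subsection{Signed distance and enclosed volume}

We say that a $\La$-flow has \emph{width} $\de$ if $\{|d(t,\cdot)|<5\de\}$ is a tubular neighborhood of $\ga_t$ contained in $D$ for every $t$. On a compact time interval every flow has some width. Both sides of \eqref{eq:Lflow} are constant along normals, and the equation holds in the whole tube. The principal curvatures satisfy $|\kappa_i|\le1/(5\de)$, and $\De d=\sum_i\kappa_i/(1+d\kappa_i)$. Therefore
\begin{equation}\label{eq:Dd}
|\kappa\circ\pi_t-\De d|\le C_0|d|\quad\text{on }\{|d|\le4\de\},\qquad C_0:=n\de^{-2}.
\end{equation}
For $|r|\le4\de$, Steiner's formula reads
\begin{equation}\label{eq:steiner}
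|\{d(t,\cdot)<r\}|=|D_t|+\int_{\ga_t}\int_0^r\prod_i(1+r'\kappa_i)\,dr'=|D_t|+r|\ga_t|+O(r^2).
\end{equation}
The error constant, and positive upper and lower bounds for $|\ga_t|$, depend only on $\de$ and $D$.

Write $\La_{s,t}=\La(t)-\La(s)$. For small $|t-s|$, integration of \eqref{eq:Lflow} shows that $D_t$ lies between the two sets $\{d(s,\cdot)<\La_{s,t}\pm C|t-s|\}$. Hence
\begin{equation}\label{eq:incr}
|D_t|-|D_s|=|\ga_s|\La_{s,t}+O(\La_{s,t}^2+|t-s|).
\end{equation}
For a solution driven by $W$ it follows that, for small $h$,
\begin{equation}\label{eq:moduli}
\om_\La(h)+h\asymp\om_W(h)+h .
\end{equation}

\subsection{Subtraction of the noise}

Let $b$ solve $db=-\e^{-2}b\,dt+dW^\e$, $b(0)=0$. Explicitly,
\[
b(t)=e^{-t/\e^2}W^\e(t)+\e^{-2}\int_0^te^{-(t-s)/\e^2}\bigl(W^\e(t)-W^\e(s)\bigr)ds .
\]
Every path satisfies
\begin{equation}\label{eq:subadd}
|W(t)-W(s)|\le(1+|t-s|/h)\,\om_W(h),
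\end{equation}
and so
\begin{equation}\label{eq:b}
|b|\le3\om_{W^\e}(\e^2)\le3\om_W(\e)+6\sup|W^\e-W| .
\end{equation}
With $a(t)=\av{f(u^\e(t))}$, the function $v=u^\e-b$ solves
\begin{equation}\label{eq:v}
\mathcal Pv:=\partial_tv-\De v-\e^{-2}\bigl(f(v+b)+b-a\bigr)=0,\qquad\partial_\nu v=0 .
\end{equation}
Once $a$ and $b$ are regarded as given continuous functions, \eqref{eq:v} is a local equation and obeys the comparison principle.

This also shows that \eqref{eq:AC}, which is locally well posed in $C(\overline D)$, has a global solution. Indeed, comparison with spatially constant solutions of \eqref{eq:v} bounds the oscillation of $u^\e(t)$ by $e^{\bar ct/\e^2}$ times that of $g^\e$, and the mean is given by \eqref{eq:mass}.

\section{Approximate solutions and their estimates}

\subsection{The planar front}

We have no useful control of time derivatives of $a$ and $b$. We therefore use an exact solution of the one-dimensional problem as our profile. Fronts in time dependent bistable media were studied by Shen \cite{Sh}; in our perturbative situation a direct construction is short. For a function $\varphi$ of time put $\varphi^*(t)=\sup_{s\le t}|\varphi(s)|$.

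\begin{lem}\label{lem:front}
There are positive constants $\theta_0,\zeta,\mu,c_1,L,C$ and $\rho_0\le\frac1{10}$, depending only on $f$, with the following property. Let $a,b\in C([0,T])$ satisfy $\theta:=(|a|+|b|)^*\le\theta_0$. Then there are $\La^\e\in C^1([0,T])$ and $Q\in C^{1,2}([0,T]\times\R)$ with $\La^\e(0)=0$, $Q(0,\cdot)=m$ and
\begin{equation}\label{eq:Q}
\e^2Q_t=Q_{zz}+\e\dot\La^\e Q_z+f(Q+b)+b-a ,
\end{equation}
whose values at time $t$ depend only on $a,b$ on $[0,t]$, such that:

{\rm(a)} $\|Q(t)-m\|_{C^1}+|\e\dot\La^\e|\le C\theta$ and $|\e\dot\La^\e-c_0a|\le C(|b|+\theta^2)$. Also $|Q-m|+|b|\le\rho_0$ and $|\e\dot\La^\e|\le1$.

{\rm(b)} $Q_z\ge c_1$ for $|z|\le L$, and $f'(Q+b+y)\le-\mu$ for $|z|\ge L$, $|y|\le3\rho_0$.

{\rm(c)} $Q_z>0$ and $Q_z+|Q_{zz}|\le Ce^{-\zeta|z|}$.

{\rm(d)} The limits $y_\pm(t)=Q(t,\pm\infty)$ solve $\e^2\dot y_\pm=f(y_\pm+b)+b-a$, $y_\pm(0)=\pm1$.
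\end{lem}

\begin{proof}
Use the time $\tau=t/\e^2$ and write $c=\e\dot\La^\e$, $Q=m+Z$. On bounded uniformly continuous functions, $\mathcal L=\partial_z^2+f'(m)$ generates an analytic semigroup. It has the simple eigenvalue $0$, with eigenfunction $m'$, and the rest of its spectrum is negative and bounded away from $0$; see \cite[Section 5.4]{He}. Thus, for some $\lambda>0$,
\begin{equation}\label{eq:semi}
\|e^{\tau\mathcal L}\varphi\|_{C^1}\le C(1+\tau^{-1/2})e^{-\lambda\tau}\|\varphi\|_\infty\qquad\text{if }\int_\R\varphi m'=0 .
\end{equation}
Equation \eqref{eq:Q} becomes
\[
Z_\tau=\mathcal LZ+\bigl[c(m'+Z_z)+N-a\bigr],\qquad N=f(m+Z+b)-f(m)-f'(m)Z+b .
\]
We make the bracket orthogonal to $m'$ by setting
\[
c=\frac{2a-\int Nm'}{\int(m'+Z_z)m'} .
\]
The bracket is then a Lipschitz function of $Z$ from a small ball of $C^1$ into $C^0$. So there is a unique mild solution with $Z(0)=0$, as long as it stays in that ball. There $|N|\le C(|b|+\|Z\|_{C^1}^2)$ and $|c|\le C(\theta+\|Z\|^2_{C^1})$. By \eqref{eq:semi}, the running supremum $M$ of $\|Z\|_{C^1}$ satisfies $M\le C(\theta+M^2)$. If $\theta_0$ is small, continuity gives $M\le2C\theta$, so the solution exists on the whole interval. The first two bounds in (a) follow from the formula for $c$.

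Choose $\rho_0$ and $\mu$ so that $f'\le-\mu$ within distance $5\rho_0$ of $\pm1$. Choose $L$ so that $|m\mp1|\le\rho_0$ for $\pm z\ge L$, and put $c_1=\frac12\min_{|z|\le L}m'$. Decreasing $\theta_0$, we obtain (b) and the rest of (a).

The function $U(\tau,z)=Q(\tau,z-\int_0^\tau c)$ solves $U_\tau=U_{zz}+f(U+b)+b-a$ with $U(0)=m$. Hence it is smooth in $z$, with bounded derivatives, and $C^1$ in $\tau$. The derivative $P=Q_z$ solves
\[
P_\tau=P_{zz}+cP_z+f'(Q+b)P,\qquad P(0)=m',
\]
so $P>0$. Take $\zeta>0$ with $\zeta^2+\zeta\le\mu$; then $m',m''=O(e^{-\zeta|z|})$. By (b) and $|c|\le1$, a large multiple of $e^{-\zeta|z|}$ is a supersolution on $|z|\ge L$, whence $P\le Ce^{-\zeta|z|}$. Differentiating Duhamel's formula for $U_z$ on the time interval $[(\tau-1)_+,\tau]$ gives the same bound for $|P_z|$. This proves (c). For (d), integrate \eqref{eq:Q} in time and let $z\to\pm\infty$.
\end{proof}

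\subsection{Sub- and supersolutions}

The barriers below have the classical form of \cite{FM,C92,AHM}, with $Q$ in place of a traveling wave. What matters is that $\La$ and $\La^\e$ enter only through the size of their difference.

\begin{prop}\label{prop:barrier}
Let $a,b$ be any functions as in Lemma \ref{lem:front}, and let $v$ solve \eqref{eq:v}. Let $(\ga_t)$ be a $\La$-flow of width $\de$ on $I=[t_1,t_2]\subset[0,T]$, and put
\[
\eta(t)=\La_{t_1,t}-\La^\e_{t_1,t}.
\]
There are $\e_0,C_2>0$, depending only on $f,n,\de$ and an upper bound for $T$, such that the following holds for $\e\le\e_0$ and $\e\le\rho\le\rho_0$. The increasing function $p$ defined by \eqref{eq:pq} below satisfies
\begin{equation}\label{eq:p}
\rho\le p(t)\le e^{C_0(t-t_1)}\Bigl(\rho+C_2\e+C_0\int_{t_1}^t|\eta|\,ds\Bigr).
\end{equation}
If $|\eta|+p\le\de$ on $I$, then
\begin{align*}
v\le Q\Bigl(t_1,\frac{d+\rho}\e\Bigr)+\rho\ \text{ at }t_1&\quad\Longrightarrow\quad v\le Q\Bigl(t,\frac{d+\eta+p}\e\Bigr)+4\rho\ \text{ on }I\times D,\\
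v\ge Q\Bigl(t_1,\frac{d-\rho}\e\Bigr)-\rho\ \text{ at }t_1&\quad\Longrightarrow\quad v\ge Q\Bigl(t,\frac{d+\eta-p}\e\Bigr)-4\rho\ \text{ on }I\times D .
\end{align*}
\end{prop}

\begin{proof}
Let $K=(\bar c+\mu)/c_1$. With a constant $C_1=C_1(f,n,\de)$ fixed below, define $q$ and $p$ by
\begin{equation}\label{eq:pq}
\begin{aligned}
\dot q&=-\mu\e^{-2}q+C_1,& q(t_1)&=2\rho,\\
\dot p&=C_0(p+|\eta|)+K\e^{-1}q,\qquad& p(t_1)&=\rho .
\end{aligned}
\end{equation}
Then $0<q\le2\rho e^{-\mu(t-t_1)/\e^2}+C_1\e^2/\mu\le3\rho$ for small $\e$. Hence $K\e^{-1}\int_Iq\le C_2\e$, and \eqref{eq:p} follows.

Let $\phi$ be smooth and nondecreasing, with $\phi(r)=r$ for $|r|\le\de$, and constant on $r\ge2\de$ and on $r\le-2\de$. By Lemma \ref{lem:front}(c), for small $\e$,
\begin{equation}\label{eq:trunc}
|Q(t,\phi(r)/\e)-Q(t,r/\e)|\le Ce^{-\zeta\de/\e}\le\rho,\qquad r\in\R .
\end{equation}
Put
\[
\psi=d+\eta+p,\qquad z=\phi(\psi)/\e,\qquad v^+=Q(t,z)+q .
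\]
Since $z$ is locally constant where $|d|>3\de$, and $d+\La$ is $C^1$ in $t$ in the tube, $v^+$ is of class $C^{1,2}$ and satisfies the Neumann condition. In the tube, $|\nabla\psi|=1$ and $\psi_t=\kappa\circ\pi_t-\dot\La^\e+\dot p$. Using \eqref{eq:Q} we find $\mathcal Pv^+=J_1+J_2+J_3$, where
\begin{align*}
J_1&=\e^{-2}(1-\phi'^2)Q_{zz}+\e^{-2}(1-\phi')\,\e\dot\La^\e Q_z-\e^{-1}\phi''Q_z,\\
J_2&=\e^{-1}\phi'Q_z\,(\kappa\circ\pi_t-\De d+\dot p),\\
J_3&=\dot q-\e^{-2}\bigl(f(Q+b+q)-f(Q+b)\bigr).
\end{align*}
Where $|\psi|\le\de$ we have $J_1=0$ and $|d|\le\e|z|+|\eta|+p$. So \eqref{eq:Dd} and \eqref{eq:pq} give
\[
J_2\ge K\e^{-2}qQ_z-C_0|z|Q_z .
\]
Where $|\psi|>\de$ we have $|z|\ge\de/\e>L$. There the term containing $\dot p$ is nonnegative, and all other terms of $J_1+J_2$ are $O(\e^{-2}e^{-\zeta\de/\e})$. By Lemma \ref{lem:front}(b),(c) we can therefore fix $C_1$ so that everywhere
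\[
J_1+J_2\ge(\bar c+\mu)\e^{-2}q\,1_{\{|z|\le L\}}-C_1 .
\]
Lemma \ref{lem:front}(b) and $f'\le\bar c$ also give
\[
J_3\ge\dot q+\mu\e^{-2}q-(\bar c+\mu)\e^{-2}q\,1_{\{|z|\le L\}} .
\]
Thus $\mathcal Pv^+\ge0$. By \eqref{eq:trunc}, the first hypothesis implies $v\le v^+$ at $t_1$. The comparison principle, \eqref{eq:trunc} and $q\le3\rho$ yield the first conclusion. Replacing $(p,q)$ by $(-p,-q)$ in the definition of $v^+$ reverses the inequalities and gives the second.
\end{proof}

\subsection{Estimate for the averaged reaction term}

We now justify the relaxation law of Section 2.1. A relaxation on the time scale $\e$ is known for the deterministic equation, where it occurs as an initial stage \cite{RS,O05}. Here it is at work at all times.

\begin{lem}\label{lem:feedback}
Let $(\ga_t)_{0\le t\le T}$ be a $\La$-flow of width $\de$ with $\La(0)=0$. There are $\theta_1\in(0,\min(\theta_0,\de))$ and $C$, depending only on $f,D,\de$, with the following property. Let $u^\e$ solve \eqref{eq:AC}, let $a,b$ be as in Section 2.3, and put $\eta=\La-\La^\e$. Suppose that on $[0,T]$
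\[
|a|+|b|\le\theta_1,\qquad|\eta|\le\theta_1,\qquad|u^\e|\le2 .
\]
Let $Y(t,x)=y_\pm(t)$ on $\{\pm(d+\eta)>0\}$, and
\[
\xi(t)=\om_\La(\e)+\sup_{s\le t}\Bigl(|b(s)|+\|u^\e(s)-Y(s)\|_{L^1}+|\av{u^\e(s)-\chi_{\ga_s}}|\Bigr).
\]
Then $a^*+\eta^*\le C\xi$ on $[0,T]$.
\end{lem}

\begin{proof}
The function $\Xi=\xi+(a^*)^2+(\eta^*)^2$ is nondecreasing. The constants below do not depend on $\theta_1$. Let $\Theta_\pm(t)$ be the volume fractions of the sets $\{\pm(d+\eta)>0\}$, so that $\Theta_++\Theta_-=1$, and let $\bar y_\pm=y_\pm\mp1$. By Lemma \ref{lem:front}(a), $|\bar y_\pm|\le C\theta$, so $\bar y_\pm^2=O(\Xi)$. We have three relations:
\begin{align}
\e^2\dot{\bar y}_\pm&=-k_\pm\bar y_\pm-a+O(\Xi),\label{eq:r1}\\
a&=-\Theta_+k_+\bar y_+-\Theta_-k_-\bar y_-+O(\Xi),\label{eq:r2}\\
0&=\Theta_+\bar y_++\Theta_-\bar y_-+2|D|^{-1}|\ga_t|\,\eta+O(\Xi).\label{eq:r3}
\end{align}
The first is Lemma \ref{lem:front}(d). The second follows from $a=\av{f(Y)}+O(\xi)$. The third follows from $\av Y=\av{\chi_{\ga_t}}+O(\xi)$, because \eqref{eq:steiner} gives
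\[
\Theta_+-\Theta_-=\av{\chi_{\ga_t}}+2|D|^{-1}|\ga_t|\,\eta+O(\eta^2).
\]

Put $S=k_+\bar y_+-k_-\bar y_-$. By \eqref{eq:r2},
\[
-k_+\bar y_+-a=-\Theta_-S+O(\Xi),\qquad-k_-\bar y_--a=\Theta_+S+O(\Xi).
\]
Hence \eqref{eq:r1} yields
\[
\e^2\dot S=-(k_+\Theta_-+k_-\Theta_+)S+O(\Xi),\qquad S(0)=0 .
\]
The damping coefficient is at least $\min k_\pm$, so $S=O(\Xi)$. Consequently $\bar y_\pm=-a/k_\pm+O(\Xi)$. Inserting this in \eqref{eq:r3}, we get
\begin{equation}\label{eq:aeta}
c_0a=k(t)\eta+O(\Xi),\qquad k(t)=\frac{2c_0|\ga_t|}{|D|\,(\Theta_+/k_++\Theta_-/k_-)},
\end{equation}
and $k$ lies between two positive constants. Lemma \ref{lem:front}(a) now gives
\[
\e\dot\La^\e=k(t)(\La-\La^\e)+O(\Xi).
\]
Let $E(s,t)=\exp(-\e^{-1}\int_s^tk)$. Solving this linear equation and using the identity $1=E(0,t)+\e^{-1}\int_0^tk(s)E(s,t)\,ds$, we obtain
\[
\eta(t)=E(0,t)\La(t)+\frac1\e\int_0^tk(s)E(s,t)\La_{s,t}\,ds+O(\Xi(t)).
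\]
By \eqref{eq:subadd} with $h=\e$, the first two terms are $O(\om_\La(\e))$. Together with \eqref{eq:aeta} this gives
\[
a^*+\eta^*\le C\Xi\le C\xi+C\theta_1(a^*+\eta^*).
\]
It remains to choose $\theta_1\le1/(2C)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Upper bound}

Let $\de$ be a width of the solution. The assumption on $g^\e$ gives $\|g^\e-\chi_{\ga_0}\|_{L^1}\le C\rho$, and hence $|a(0)|\le C\rho$. By \eqref{eq:b}, \eqref{eq:moduli}, \eqref{eq:mass} and \eqref{eq:vol},
\begin{equation}\label{eq:data}
|b|+\om_\La(\e)+|\av{u^\e-\chi_{\ga_t}}|\le Cr_\e\qquad\text{on }[0,T].
\end{equation}
Take $t_1=0$ in Proposition \ref{prop:barrier}. Let $T'\le T$ be the largest time such that $|a|+|b|\le\theta_1$ and $|\eta|+p\le\theta_1$ on $[0,T']$. It is positive if $r_0$ is small. On $[0,T']$ we have
\begin{equation}\label{eq:sand}
Q\Bigl(t,\frac{d+\eta-p}\e\Bigr)-4\rho\le u^\e-b\le Q\Bigl(t,\frac{d+\eta+p}\e\Bigr)+4\rho ,
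\end{equation}
and in particular $|u^\e|\le1+5\rho_0\le2$. Since $|Q(t,z)-y_\pm(t)|\le Ce^{-\zeta|z|}$ for $\pm z\ge0$, and $p\ge\rho\ge\e$, integration along normals gives
\begin{equation}\label{eq:uY}
\|u^\e-Y\|_{L^1}\le C(p+|b|).
\end{equation}
Lemma \ref{lem:feedback}, \eqref{eq:data} and \eqref{eq:p} imply
\[
a^*(t)+\eta^*(t)\le C\bigl(r_\e+p(t)\bigr)\le Cr_\e+C\int_0^t\eta^*\,ds .
\]
By Gronwall's lemma, $|a|+|b|+|\eta|+p\le Cr_\e$ on $[0,T']$. If $Cr_0<\theta_1$, continuity forces $T'=T$. Now $\|Q-m\|_\infty\le Cr_\e$ by Lemma \ref{lem:front}(a), so \eqref{eq:sand} gives \eqref{eq:upper}. Hence $\cE_\e\le Cr_\e$. Note that the constants in this argument also serve for the restriction of the solution to any subinterval of $[0,T]$.

\subsection{Lower bound}

We first bound $a$ and $b$ by the error. Since $f(\chi_{\ga_t})=0$ a.e.\ and $|u^\e|\le2$, we have $|a|\le C\cE_\e$. Fix $\varphi\in C_c^\infty(D)$ with $\int\varphi=1$, supported so close to $\partial D$ that $\chi_{\ga_t}=1$ on its support for all $t\le T$. Testing \eqref{eq:AC} with $\varphi$ gives
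\begin{align*}
W^\e(t)-W^\e(s)={}&\int_D\bigl(u^\e(t)-u^\e(s)\bigr)\varphi\\
&-\int_s^t\Bigl[\int_D(u^\e-1)\De\varphi+\e^{-2}\Bigl(\int_Df(u^\e)\varphi-a\Bigr)\Bigr].
\end{align*}
Therefore $\om_{W^\e}(\e^2)\le C\cE_\e$, and $|b|\le C\cE_\e$ by \eqref{eq:b}. Lemma \ref{lem:front}(a) yields
\begin{equation}\label{eq:speed}
|y_\pm\mp1|+|\e\dot\La^\e|\le C\cE_\e .
\end{equation}
By \eqref{eq:steiner}, \eqref{eq:uY}, \eqref{eq:speed} and \eqref{eq:p},
\[
|\eta|\le C\|\operatorname{sgn}(d+\eta)-\chi_{\ga_t}\|_{L^1}\le C(\cE_\e+p)\le C\Bigl(\cE_\e+\rho+\int_0^t|\eta|\,ds\Bigr).
\]
So $|\eta|\le C(\cE_\e+\rho)$. Using \eqref{eq:speed} again,
\[
\om_\La(\e)\le2\sup|\eta|+\sup|\e\dot\La^\e|\le C(\cE_\e+\rho).
\]
By \eqref{eq:moduli} the same bound holds for $\om_W(\e)$. Also $|W^\e-W|\le2\cE_\e/|D|$ by \eqref{eq:mass} and \eqref{eq:vol}. This proves $r_\e\le C(\cE_\e+\rho)$.

Finally, $|\partial_tv-\De v|\le C\e^{-2}$, and we may assume $\e^2\le T$. The gradient estimate for the Neumann heat semigroup on $[T-\e^2,T]$ gives $|\nabla u^\e(T)|\le C/\e$. For $x\in\ga_T$ with outer normal $\mathbf n$ and $0<r\le\e/(2C)$, it follows that
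\[
|u^\e(T,x+r\mathbf n)-1|+|u^\e(T,x-r\mathbf n)+1|\ge1 .
\]
Integration in $x$ and $r$ gives $\cE_\e\ge C^{-1}\e$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Existence and uniqueness for the limit dynamics}

In this section we prove Theorem \ref{thm:flow}. We seek $\ga_t$ as the parallel hypersurface, at distance $\La(t)$, of a hypersurface which moves differentiably in time. Steiner's formula then turns \eqref{eq:vol} into an algebraic equation for $\La(t)$.

\subsection{The local problem}

Let $\Sigma\in\cH$ have outer normal $\mathbf n$. For $h$ small in $C^2(\Sigma)$, let $\Sigma_h=\{x+h(x)\mathbf n(x)\}$, with outer normal $\mathbf n_h$, shape operator $A_h$ and enclosed volume $\operatorname{vol}(h)$. The function
\[
\mathcal V(h,\ell)=\operatorname{vol}(h)+\int_{\Sigma_h}\int_0^\ell\det(I+rA_h)\,dr
\]
is smooth near the origin of $C^2(\Sigma)\times\R$, and $\partial_\ell\mathcal V(0,0)=|\Sigma|>0$. So the equation $\mathcal V(h,\ell)=\operatorname{vol}(0)-\frac12|D|y$ defines a smooth function $\ell=\ell(h,y)$ near the origin. Given a small continuous function $y(t)$, consider
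\begin{equation}\label{eq:h}
\partial_th=-\frac{\operatorname{tr}\bigl(A_h(I+\ell A_h)^{-1}\bigr)}{\mathbf n\cdot\mathbf n_h},\qquad\ell=\ell(h(t),y(t)),\qquad h(0)=h_0 .
\end{equation}
Fix $\beta\in(0,1)$, and write $\|\cdot\|_s$ for the norm of $C^s(\Sigma)$.

\begin{lem}\label{lem:local}
There is $\tau_0>0$ such that \eqref{eq:h} has a solution on $[0,\tau]$ whenever $\tau\le\tau_0$, $h_0$ is smooth and $\|h_0\|_{2+\beta}+\sup|y|\le\tau_0$. The solution belongs to $C^1([0,\tau],C^\infty(\Sigma))$. In $C([0,\tau],C^\infty(\Sigma))$ it depends continuously on $(h_0,y)\in C^\infty(\Sigma)\times C([0,\tau])$. By decreasing $\tau_0$ one can make $\|h\|_2+|\ell|$ as small as desired. The number $\tau_0$ is uniform for $\Sigma$ in compact subsets of $\cH$.
\end{lem}

\begin{proof}
We use the following Schauder estimate, which needs no H\"older continuity in time; see \cite[Section 5.1]{Lu} and \cite{Lo}. Consider a linear uniformly parabolic equation whose coefficients and right hand side $\varphi$ are continuous, and bounded in $C^\beta$ with respect to the space variable. Then its solution satisfies, on time intervals of length at most one,
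\begin{equation}\label{eq:schauder}
\sup_t\|h(t)\|_{2+\beta}\le C\bigl(\|h(0)\|_{2+\beta}+[\varphi]\bigr),\qquad[\varphi]:=\sup_t\|\varphi(t)\|_\beta .
\end{equation}
The estimate passes from Euclidean space to $\Sigma$ by a partition of unity. For $\mathcal S\varphi(t)=\int_0^te^{(t-s)\De_\Sigma}\varphi(s)\,ds$ it gives $\|\mathcal S\varphi\|_{2+\beta}\le C[\varphi]$. Interpolation with $\|\mathcal S\varphi\|_\beta\le C\tau[\varphi]$ gives $\|\mathcal S\varphi\|_2\le C\tau^{\beta/2}[\varphi]$.

The right hand side of \eqref{eq:h} is a smooth function of $(x,h,\nabla h,\nabla^2h,\ell)$. Its linearization at $h=0$, $\ell=0$ has principal part $\De_\Sigma$. Write the right hand side as $\De_\Sigma h+G(h,y)$. If $\|h_i\|_{2+\beta}+|y_i|\le r$ and $r$ is small, then
\begin{equation}\label{eq:G}
\|G(h_1,y_1)-G(h_2,y_2)\|_\beta\le Cr\|h_1-h_2\|_{2+\beta}+C\|h_1-h_2\|_2+C|y_1-y_2| .
\end{equation}
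On the continuous functions $\varphi$ with $[\varphi-G(0,0)]\le r$, consider the map
\[
\varphi\mapsto G(h,y),\qquad h=e^{t\De_\Sigma}h_0+\mathcal S\varphi .
\]
Since $G(0,0)$ is smooth, $\|h\|_{2+\beta}\le C(\tau_0+r)$ and $\|h\|_2\le C\tau_0^{\beta/2}$. For $\tau_0\le r$, \eqref{eq:G} shows that the image lies within $C(r^2+\tau_0^{\beta/2})$ of $G(0,0)$, and that the Lipschitz constant is at most $C(r+\tau_0^{\beta/2})$. Choosing first $r$ and then $\tau_0$ small, we get a contraction. Its fixed point gives a solution of \eqref{eq:h}, which depends Lipschitz continuously on $(h_0,y)$ in the $C^{2+\beta}$ norm.

The number $\ell(t)$ does not depend on $x$. Hence difference quotients of $h$ in local coordinates, multiplied by a cutoff function, solve linear equations to which \eqref{eq:schauder} applies. By induction, $\sup_t\|h(t)\|_{j+\beta}$ is bounded in terms of $\|h_0\|_{j+\beta}$ for every $j$. Interpolation gives the stated regularity and continuity. The choice of $\tau_0$ involved only a tubular neighborhood of $\Sigma$ and finitely many derivatives of its curvature, so it is locally uniform.
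\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}

(i) Take $\Sigma=\ga_0$, $h_0=0$ and $y=W$ on a short interval. Let $\La(t)=\ell(h(t),W(t))$, and let $\ga_t$ be the parallel hypersurface of $\Sigma_{h(t)}$ at signed distance $\La(t)$. Near $\ga_t$, the function $d+\La$ is the signed distance to $\Sigma_{h(t)}$. Its time derivative is the inward normal velocity of $\Sigma_{h(t)}$. By \eqref{eq:h} this velocity is $\operatorname{tr}(A_h(I+\La A_h)^{-1})$, which is the curvature $\kappa$ of $\ga_t$ at the corresponding point. So \eqref{eq:Lflow} holds, and \eqref{eq:vol} holds by the definition of $\ell$.

Theorem \ref{thm:main} was proved for an arbitrary solution. Apply it with $W^\e=W$ and $g^\e=m(d_{\ga_0}/\e)$. Any two solutions are then limits of the same functions $u^\e$, so they coincide on their common interval. By \eqref{eq:Lflow} so do their paths $\La$. Solutions can be restarted and concatenated, which gives a unique maximal solution on an interval $[0,\si)$.

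(ii) Choose $\tau_0$ for the compact family $\{\ga_t:t\le T\}$. Take a partition $(t_j)$ of $[0,T]$ into intervals of length at most $\tau_0$, on which $W$ oscillates by at most $\tau_0/2$. Suppose that the solutions $\ga^k$ driven by $W^k$ exist up to $t_j$ and that $\ga^k_{t_j}\to\ga_{t_j}$. Write $\ga^k_{t_j}=\Sigma_{h_0^k}$ with $\Sigma=\ga_{t_j}$, and put $y^k=W^k(t_j+\cdot)-W(t_j)$. Then $\ell(h^k_0,y^k(0))=0$ by \eqref{eq:vol}. Lemma \ref{lem:local} gives existence and convergence up to $t_{j+1}$. Induction on $j$ proves (ii).

(iii) By (i) and (ii), the condition $\si(W)>t$ defines an open set of paths on $[0,t]$, on which $(\ga_t,\La(t))$ is continuous. Thus $\si$ is a stopping time of the Brownian filtration, in particular a predictable one, and the solution is adapted. For any $\La$-flow consider the polynomial in $\ell$
\[
P(t,\ell)=|D_t|+\int_{\ga_t}\int_0^{\ell-\La(t)}\prod_i(1+r\kappa_i)\,dr .
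\]
For $\ell$ near $\La(t)$ it equals the volume of $\{d+\La<\ell\}$, which is $C^1$ in $t$ by \eqref{eq:Lflow}. Hence its coefficients are $C^1$ in $t$, and
\[
P(t,\La(t))=|D_t|,\qquad\partial_\ell P(t,\La(t))=|\ga_t|>0,\qquad\partial_tP(t,\La(t))=-\int_{\ga_t}\kappa .
\]
By \eqref{eq:vol}, $\La(t)$ is a continuously varying simple root of a polynomial whose coefficients are continuous semimartingales. Locally it is a smooth function of these coefficients, so it is a local semimartingale on $[0,\si)$. The Stratonovich chain rule gives
\[
d|D_t|=|\ga_t|\circ d\La-\Bigl(\int_{\ga_t}\kappa\Bigr)dt .
\]
This identity holds for every adapted $\La$-flow for which $\La$ is a semimartingale, and it makes \eqref{eq:vol} and \eqref{eq:strat} equivalent.\qed

\section{Beyond the first singular time}

Spheres with a fixed center form a $\La$-flow exactly when their radius satisfies
\begin{equation}\label{eq:R}
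R(t)=R(s)+\La_{s,t}-\int_s^t\frac{n-1}{R}\,dt' .
\end{equation}
As long as it stays positive, $R$ depends continuously on its initial value and, in the uniform norm, on $\La$. To show that a droplet disappears, we shall enclose it in two balls with different centers and wait until they are disjoint.

\subsection{Proof of Theorem \ref{thm:beyond}(i)}

On $[0,2]$ let
\[
R_1(t)=|1-t|^{1/2},\qquad\La(t)=R_1(t)-1+\int_0^t\frac{n-1}{R_1}\,dt' .
\]
Let $R_2$ solve \eqref{eq:R} with $R_2(0)=2$. The difference $R_2-R_1$ increases, so $R_2\ge1$. Take points $x_1,x_2$ far apart and a large ball $D$, and put $\ga_t=\partial B_{R_1(t)}(x_1)\cup\partial B_{R_2(t)}(x_2)$. Define $W$ by \eqref{eq:vol}. This path is $\frac12$-H\"older, and $\si=1$ is an extinction time. Let $g^\e=m(d_{\ga_0}/\e)$.

\emph{First family.} Repeat the construction with $\max(R_1,1/j)$ in place of $R_1$. This gives solutions on all of $[0,2]$, driven by paths $W_j\to W$. Take $W^\e=W_{j(\e)}$ with $j(\e)\to\infty$ slowly. By Theorem \ref{thm:main}, $u^\e(2)\to\chi_{\ga_2}$, and the negative phase consists of two balls.

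\emph{Second family.} For large $j$ let $t_j=1-j^{-4}$ and $\tilde R=(1+1/j)R_1$. Let $\La_j$ be the smooth path on $[0,t_j]$ for which $\tilde R$ solves \eqref{eq:R}. Then $\sup_{[0,t_j]}|\La_j-\La|\to0$. On $[0,t_j]$ let $u^\e$ solve the local equation \eqref{eq:v} with
\[
b=0,\qquad a=\e\dot\La_j/c_0,\qquad u^\e(0)=g^\e .
\]
It also solves \eqref{eq:AC}, with the path $W_j^\e(t)=\av{u^\e(t)-g^\e}$. For fixed $j$, Lemma \ref{lem:front}(a) gives $\La^\e=\La_j+O(\e)$. So Proposition \ref{prop:barrier}, with $\rho=\e$, applies to every $\La_j$-flow, and $|\eta|+p=O(\e)$.

Let $B_t$ be the ball obtained from $B_2(x_2)$ by the $\La_j$-flow. We use $\partial B_t$ for the upper barrier. For lower barriers we use the boundaries of the two sets
\[
B_t\cup B_{\tilde R(t)}\bigl(x_1\pm\tfrac1{2j}\mathbf e\bigr),
\]
where $\mathbf e$ is a unit vector. Both contain $D_0$ at time $0$. Since $\tilde R(t_j)<1/(2j)$, the two small closed balls are disjoint at time $t_j$. Hence $u^\e(t_j)$ satisfies \eqref{eq:g} for the single sphere $\partial B_{t_j}$.

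Fix $s<1$. The same barriers show that
\[
\limsup_{j\to\infty}\,\limsup_{\e\downarrow0}\,\sup_{[s,t_j]}|W_j^\e-W|\le C(1-s)^{n/2}.
\]
On $[0,s]$ the corresponding limit is $0$, by the two barriers built on the $\La_j$-flow of $\ga_0$. Extend $W_j^\e$ to $[t_j,2]$ with the increments of $W$. Letting $s\uparrow1$ gives $\lim_j\limsup_\e\sup_{[0,2]}|W^\e_j-W|=0$.

On $[t_j,2]$, the spheres about $x_2$ which start from $\partial B_{t_j}$ and obey the volume law form a solution. By Theorem \ref{thm:main}, the negative phase of $u^\e(2)$ converges to a single ball about $x_2$. As $j\to\infty$, the volume of this ball tends to $|D_0|-\frac12|D|W(2)$. Taking $W^\e=W^\e_{j(\e)}$ with $j(\e)\to\infty$ slowly, we obtain a limit different from the first.\qed

\subsection{Proof of Theorem \ref{thm:beyond}(ii)}

Suppose that $x_0$ lies outside $\ga_\si'$. In the other case one removes the balls below from the inside of $\ga'_t$, lets their radii follow $-\La$, and exchanges upper and lower barriers.

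Put $\ga'_t=\ga_t$ for $t>\si$. By \eqref{eq:Lflow}, $\La$ has a limit at $\si$. So $\ga_t'=\partial D'_t$ is a $\La$-flow on an interval $[s_0,T]$ with $s_0<\si$. Constants $C$ may depend on this flow, but not on $h$ or $\e$. By the strong Markov property, the law of the iterated logarithm and \eqref{eq:incr}, almost surely there is a sequence $h\downarrow0$ along which
\[
\La_{\si,\si+h}\le-h^{1/2},\qquad\sup_{\si\le t\le\si+h}|\La_{\si,t}|=o(h^{2/5}).
\]
Fix a small $h$ in this sequence and put $R_0=h^{2/5}$. Choose $s\in(\si-h,\si)$ so that $\ga''_t\subset B_h(x_0)$ for $s\le t<\si$, and so that $\La$ oscillates by at most $h$ on $[s,\si]$. Theorem \ref{thm:main} gives convergence on $[0,s]$, and $u^\e(s)\in\cN_\e(\ga_s,\rho)$ with $\rho\to0$. We restart $b$, $Q$ and $\La^\e$ at time $s$ and work on $I=[s,\si+h]$.

Let $R$ solve \eqref{eq:R} with $R(s)=R_0$. Since $h/R_0=o(R_0)$, we have $R_0/2\le R\le2R_0$ on $I$. Moreover $R(\si+h)\le R_0-h^{1/2}+h$. Put
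\[
B_t^\pm=B_{R(t)}\bigl(x_0\pm(R_0-2h)\mathbf e\bigr).
\]
Then $D_s'\subset D_s\subset D'_s\cup B_s^\pm$, and the distance between $B^+_{\si+h}$ and $B^-_{\si+h}$ is at least $h^{1/2}$.

Apply Proposition \ref{prop:barrier} with $\ga'_t$ for the upper barrier and $\ga'_t\cup\partial B^\pm_t$ for two lower barriers. We use the common width $\de=R_0/10$, so that $p$ is the same for all three. Since $C_0|I|\le Ch^{1/5}$, \eqref{eq:p} gives
\[
p\le Ch^{1/5}\eta^*+o(1),
\]
where $o(1)$ refers to $\e\downarrow0$ with $h$ fixed. Let $Y$ and $\theta_1$ be as in Lemma \ref{lem:feedback} for the flow $\ga'$, taken with its own width, which does not depend on $h$. Consider the time interval on which $|a|+|b|\le\theta_1$ and $|\eta|+p\le\de$. There the barriers give $|u^\e|\le2$. They also give \eqref{eq:sand} for $\ga'$ outside $B_{4R_0}(x_0)$, up to an error $o(1)$. Hence
\[
\|u^\e-Y\|_{L^1}\le C(p+R_0^n)+o(1).
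\]
By \eqref{eq:mass} and \eqref{eq:vol}, $|\av{u^\e-\chi_{\ga'_t}}|\le Ch^n+o(1)$. As $R_0^n\le h^{4/5}$, Lemma \ref{lem:feedback} yields
\[
a^*+\eta^*\le Ch^{1/5}\eta^*+Ch^{4/5}+o(1).
\]
For small $h$, and then small $\e$, we conclude that $|a|+|b|+|\eta|+p\le Ch^{4/5}$. This is smaller than $\de$ and $\theta_1$, so the bounds hold on all of $I$. In particular $\|u^\e(t)-\chi_{\ga_t}\|_{L^1}\le Ch^{4/5}$ on $I$.

At time $\si+h$, every point has distance at least $h^{1/2}/2$ from one of the two balls, while $|\eta|+p\le Ch^{4/5}\le h^{1/2}/4$. Using the corresponding lower barrier at each point, we get
\[
u^\e(\si+h)\in\cN_\e(\ga_{\si+h},Ch^{4/5})
\]
for small $\e$. By Section 4.1, applied on $[\si+h,T]\subset[\si,T]$, we have $u^\e(t)\in\cN_\e(\ga_t,Ch^{4/5})$ on that interval. Letting $\e\downarrow0$ and then $h\downarrow0$ finishes the proof.\qed

\begin{rem}
Since \eqref{eq:g} is recovered after $\si$, the result can be iterated. For example, let $D_0$ be a finite union of separated balls with distinct radii. The construction in Lemma \ref{lem:local} keeps $h$ constant on each sphere, so the components remain spheres. By \eqref{eq:R} the differences of the radii increase. Together with \eqref{eq:vol}, this shows that the radii have limits at any finite singular time and vanish one at a time. For Brownian noise, the sharp interface limit therefore holds throughout the coarsening, until two spheres meet, one meets $\partial D$, or the last one disappears.
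\end{rem}

\subsection{General singularities}

Our last result is conditional. It describes the limit by comparison with smooth flows inside $D$, in the spirit of Barles and Souganidis \cite{BS}. No boundary condition is asserted.

\begin{thm}\label{thm:weak}
Let $W^\e\to W$ uniformly on $[0,T]$ along a sequence $\e\downarrow0$. Assume \eqref{eq:g} and $0<|D_0|-\frac12|D|W<|D|$ on $[0,T]$. Let $\Om^\pm$ be the set of points of $[0,T]\times D$ having a relative neighborhood on which $u^\e\to\pm1$ uniformly. Suppose that the time slices satisfy
\begin{equation}\label{eq:thin}
|D\setminus(\Om_t^+\cup\Om_t^-)|=0,\qquad0\le t\le T .
\end{equation}
Then $|\Om^-_t|=|D_0|-\frac12|D|W(t)$, and there is a path $\La$ with the following property. If $\partial E_t$ is a $(\mp\La)$-flow on $[t_1,t_2]\subset[0,T]$ and $\overline{E}_{t_1}\subset\Om^\pm_{t_1}$, then $E_t\subset\Om_t^\pm$ for $t_1\le t<t_2$.
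\end{thm}

\begin{proof}
By \eqref{eq:b}, $b\to0$ uniformly. By \eqref{eq:thin} and the compactness of $[0,T]$, $a\to0$ uniformly up to the first time at which $\|u^\e\|_\infty=2$. Until then, for any small $r>0$ and all small $\e$, the constants $1+r$ and $-1-r$ are a super- and a subsolution of \eqref{eq:v}. So that time is never reached, $\limsup_\e\|u^\e\|_\infty\le1$, and $\|Q-m\|_\infty\to0$ on $[0,T]$. The volume formula follows from \eqref{eq:mass}. In particular both slices $\Om^\pm_t$ are nonempty.

The substitution $(v,f,a,b)\mapsto(-v,-f(-\,\cdot),-a,-b)$ exchanges $\Om^+$ and $\Om^-$ and replaces $\La^\e$ by $-\La^\e$. It therefore suffices to treat one sign in each step below.

We claim that the $\La^\e$ are equicontinuous. Otherwise, along a subsequence, $\La^\e$ increases, say, by a fixed $\lambda>0$ over intervals $[s_\e,t_\e]$ shrinking to a time $t_0$. Since $D$ is connected, \eqref{eq:thin} provides a point $x_0\in D$ in the closures of both $\Om^+_{t_0}$ and $\Om^-_{t_0}$. Decreasing $\lambda$ and the intervals, we may assume that $B_{3\lambda}(x_0)\subset D$ and that $\La^\e-\La^\e(s_\e)$ passes from $0$ to $\lambda$ without leaving $[0,\lambda]$. Inside $B_{\lambda/4}(x_0)$ choose a closed ball $\overline B_r(x_-)\subset\Om^-_{t_0}$ and a point $x_+\in\Om^+_{t_0}$. For small $\e$, the $\La^\e$-flow of $\partial B_r(x_-)$ on $[s_\e,t_\e]$ has radius in $[r/2,r+\lambda]$, and its final radius is at least $\lambda$. Its width is independent of $\e$. Proposition \ref{prop:barrier}, with $\eta=0$ and a small fixed $\rho$, gives $u^\e(t_\e,x_+)<0$. This contradicts $x_+\in\Om^+_{t_0}$.

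Hence $\La^\e\to\La$ uniformly along a subsequence. Let $\partial E_t$ be a $\La$-flow with $\overline E_{t_1}\subset\Om^-_{t_1}$. For each small fixed $\rho$, the hypothesis of the upper barrier holds at $t_1$ when $\e$ is small. Moreover $\eta\to0$, so $|\eta|+p\le C\rho$. Thus $\limsup_\e u^\e\le-1+4\rho$ uniformly on $\{d_{\partial E_t}\le-2C\rho\}$. Letting $\rho\downarrow0$ proves the assertion.
\end{proof}

For $T<\si$, condition \eqref{eq:thin} holds by Theorem \ref{thm:main}. We do not know whether it holds almost surely for Brownian noise after a general singularity.

\end{document}
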